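\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\sph}{\mathbf{S}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Sq}{Sq}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Rational spheres, disk bundles and periodicity]{Even-dimensional rational spheres, disk bundles and periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of DeVito and Kerin that a closed, simply connected rational homology sphere of even dimension which is a union of two disk bundles is homeomorphic to a sphere. A dimension count in rational cohomology determines the ranks of the bundles. Torsion would then make the mod $p$ cohomology periodic with odd period, which Steenrod squares rule out.
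\end{abstract}

\maketitle

\section{Introduction}

Grove's Double Soul Conjecture \cite{Gr} predicts that a closed, simply connected manifold of non-negative sectional curvature is a \emph{double disk bundle}, that is, a union of two disk bundles along their common boundary. It is therefore of interest to know which manifolds with small cohomology split in this way. In odd dimensions, many rational homology spheres with torsion do, for example the Wu manifold $\mathrm{SU}(3)/\mathrm{SO}(3)$. The main theorem of DeVito and Kerin \cite{DK} says that this never happens in even dimensions.

\begin{main}[DeVito--Kerin]
\label{T:main}
Let $M$ be a closed, smooth, simply connected manifold of even dimension $n$ with $H^*(M;\Q) \cong H^*(\sph^n;\Q)$. If $n \leq 6$, then $M$ is a double disk bundle if and only if it is diffeomorphic to $\sph^n$. If $n \geq 8$, then $M$ is a double disk bundle if and only if it is homeomorphic to $\sph^n$.
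\end{main}

The disk bundles are smooth, but need not be linear or orientable. Dimension four was settled earlier by Ge and Tang \cite{GT} and Ge and Radeschi \cite{GR}, and dimension six by DeVito, Galaz-Garc\'ia and Kerin \cite{DGK}. As in \cite{DK}, the four-dimensional case is quoted here, and Smale's theorem is used to recognize spheres. The content of the theorem is that $M$ has no torsion in its homology when $n \geq 6$, and this will be proved from textbook algebraic topology alone.

Write $M = DB_- \cup_L DB_+$, where $DB_\pm \to B_\pm$ has rank $\ell_\pm + 1$. The proof in \cite{DK} first restricts $\ell_\pm$, using Grove and Halperin's classification \cite{GH} of the homotopy fiber of $L \to M$ and a theorem of \cite{DGK} on rational homotopy groups. It then shows that each of $B_\pm$ is a homotopy sphere. This involves a case analysis with Gysin sequences and Stiefel--Whitney classes, the Barden--Smale classification of $5$-manifolds, and a computation of $\pi_6(L)$ to exclude the Wu manifold. None of these ingredients is needed below.

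The argument has two steps. The first shows that $B_\pm$ are points or $\ell_- + \ell_+ = n-1$. In any other case, $H^*(L;\Q)$ would contain a subspace whose dimension is both even and a divisor of the odd number $n-1$. The second step works in $M$ itself, rather than in $B_\pm$. If $M$ has $p$-torsion, then the classes dual to $B_\pm$ both make $H^*(M;\Z_p)$ periodic. Their degrees add up to $n+1$, so the least period is odd, and this is incompatible with the relation $\Sq^{2i+1} = \Sq^1\Sq^{2i}$.

Several ideas are borrowed. Viewing $H^*(L)$ as a free module over each of $H^*(B_\pm)$ goes back to M\"unzner \cite{Mu}. The conclusion of the first step is \cite[Lemma 3.1]{DK}, and Fang \cite{Fa} derived such restrictions from \cite{GH} in all dimensions. That a highly connected submanifold makes cohomology periodic is Wilking's observation \cite[Lemma 2.2]{Wi}. Lemma \ref{L:periodic} adapts an easy special case of Kennard's arguments \cite{Ke} that the least period divides the others and, mod $2$, is a power of two. The identity $\Sq^2(y^2) = (\Sq^1 y)^2$ that ends its proof is also used in \cite{DK}, in the cohomology of $B_-$. The contributions of this note are the elementary proof of the first step and the use of periodicity in the second. The odd-dimensional results of \cite{DK} are not considered.

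Section \ref{S:basic} fixes notation and proves three lemmas. The two steps, and then Theorem \ref{T:main}, are proved in Section \ref{S:even}.

\section{Basic structure}
\label{S:basic}

Throughout, $M$ is a closed, smooth, simply connected manifold of even dimension $n$, and $\Z_p$ is the field with $p$ elements.

\subsection{Double disk bundles}

A \emph{double disk-bundle decomposition} $M = DB_- \cup_L DB_+$ consists of smooth bundles $D^{\ell_\pm+1} \to DB_\pm \to B_\pm$ over closed manifolds, glued along their common boundary $L$. Thus $DB_\pm \simeq B_\pm$, and there are sphere bundles $\sph^{\ell_\pm} \to L \to B_\pm$. The following reduction is standard; compare \cite[Propositions 4.1 and 4.2]{DGK}.

\begin{lem}
\label{L:connected}
If $M$ has a double disk-bundle decomposition, then it has one with $B_\pm$ connected and $\ell_\pm \geq 1$.
\end{lem}

\begin{proof}
Since $M$ is simply connected, every closed, connected hypersurface in $M$ is two-sided and separates. Hence each component of $DB_\pm$ is either a cylinder (a trivial bundle of rank one) or a bundle of rank at least two, in which case its boundary is connected. Each component of $L$ separates $M$, so these pieces form a chain, with a bundle of rank at least two at each end and cylinders in between. Absorb the cylinders into one end as a collar.
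\end{proof}

From now on, all decompositions are of this kind. In particular, $L$ is a closed, connected, orientable $(n-1)$-manifold.

\subsection{The cohomology of double disk bundles}

Suppose first that both disk bundles are orientable, and take coefficients in a field. Excision and the Thom isomorphism give
$$
H^j(M, DB_\mp) \cong H^j(DB_\pm, L) \cong H^{j-\ell_\pm-1}(B_\pm).
$$
The exact sequences of the pairs $(M, DB_\mp)$ therefore read
\begin{equation}
\label{E:pair}
\cdots \to H^{j-1}(B_\mp) \to H^{j-\ell_\pm-1}(B_\pm) \xrightarrow{\iota_\pm} H^j(M) \xrightarrow{\rho_\mp} H^j(B_\mp) \to \cdots,
\end{equation}
where $\rho_\pm$ are the restriction maps. Let $u_\pm = \iota_\pm(1) \in H^{\ell_\pm+1}(M)$ be the images of the Thom classes. The Thom isomorphism is the cup product with the Thom class, so
\begin{equation}
\label{E:cup}
\iota_\pm(\rho_\pm(\alpha)) = \alpha\, u_\pm \quad \text{for all } \alpha \in H^*(M).
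\end{equation}

A non-orientable bundle behaves rationally like an orientable one of twice the rank. The next lemma, which also holds with the signs exchanged, makes this precise.

\begin{lem}
\label{L:twisted}
If $DB_+ \to B_+$ is non-orientable, then $\ell_- = 1$ and $H^*(DB_+, L;\Q)$ is a free $H^*(DB_+;\Q)$-module on one generator of degree $2\ell_+ + 2$.
\end{lem}

\begin{proof}
Let $w \colon \pi_1(DB_+) \to \{\pm 1\}$ be the orientation character of the bundle, and let $\cO$ be the corresponding local system with fiber $\Q$. The map $\pi_1(L) \to \pi_1(DB_-)$ is onto, and its kernel is the image of $\pi_1(\sph^{\ell_-})$. If $w$ were trivial on this kernel, then van Kampen's theorem would extend $w$ to $\pi_1(M) = 1$, which is impossible. So $\ell_- = 1$, and $\cO$ has monodromy $-1$ around the fibers of $L \to B_-$. All cohomology of a circle with these coefficients vanishes. Hence $H^*(L;\cO) = 0$, by the Serre spectral sequence.

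Let $U \in H^{\ell_+ + 1}(DB_+, L;\cO)$ be the twisted Thom class. In the composition
\begin{multline*}
H^j(DB_+;\Q) \xrightarrow{\smile U} H^{j+\ell_+ +1}(DB_+, L;\cO) \\
\longrightarrow H^{j+\ell_+ +1}(DB_+;\cO) \xrightarrow{\smile U} H^{j+2\ell_+ +2}(DB_+, L;\Q),
\end{multline*}
the outer maps are Thom isomorphisms, and the middle map is bijective because $H^*(L;\cO) = 0$. Thus $U^2$ is a free generator.
\end{proof}

\subsection{Periodic classes}

Fix a prime $p$ and write $H^j = H^j(M;\Z_p)$. Call $z \in H^r$, $0 \leq r \leq n$, \emph{periodic} if multiplication by $z$ is injective $H^j \to H^{j+r}$ for all $0 \leq j \leq n-r$. These maps are then bijective, since Poincar\'e duality gives
$$
\dim H^j \leq \dim H^{j+r} = \dim H^{n-r-j} \leq \dim H^{n-j} = \dim H^j .
$$

\begin{lem}
\label{L:periodic}
There are no periodic classes $u$, $v$ of positive degrees with $\deg u + \deg v = n+1$.
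\end{lem}

\begin{proof}
Suppose that there are, and let $z$ be a periodic class of least positive degree $r$.

We first show that $r$ divides $\deg u$. Write $u = z^q w$ with $0 \leq \deg w < r$. Let $\alpha \neq 0$ be a class with $\deg \alpha + \deg w \leq n$, and write $\alpha = z^i \beta$ with $\deg \beta < r$. Then $\deg \beta \leq \deg v - 1 = n - \deg u$, so $u\beta \neq 0$. Hence $w\beta \neq 0$, and so $w\alpha = \pm z^i w \beta \neq 0$. This shows that $w$ is periodic, and the minimality of $r$ forces $\deg w = 0$.

By symmetry, $r$ also divides $\deg v$. So $r$ is a proper divisor of the odd number $n+1$. In particular, $r$ is odd and $2r \leq n$. Then $z^2 \neq 0$, and graded commutativity forces $p = 2$. Since $H^1 = H^{n-1} = 0$ and $n - 1 \equiv -2 \bmod r$, we have $r \geq 3$ and, by periodicity,
$$
H^{r+1} = 0 = H^{2r-2}.
$$

Write $\Sq^{r-1} z = zy$ with $y \in H^{r-1}$. As $r$ is odd, $\Sq^r = \Sq^1 \Sq^{r-1}$. Moreover, $\Sq^1 z \in H^{r+1} = 0$. Therefore
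$$
z^2 = \Sq^r z = \Sq^1(zy) = z \Sq^1 y ,
$$
and cancelling $z$ gives $z = \Sq^1 y$. But $y^2 \in H^{2r-2} = 0$, so the Cartan formula yields the contradiction
\[
z^2 = (\Sq^1 y)^2 = \Sq^2(y^2) = 0. \qedhere
\]
\end{proof}

\section{Even-dimensional rational homology spheres}
\label{S:even}

Let $M = DB_- \cup_L DB_+$ be a decomposition as in Lemma \ref{L:connected}. The first step determines the ranks of the bundles.

\begin{prop}
\label{P:ranks}
If $M$ is a rational homology sphere of even dimension $n \geq 6$, then both disk bundles are orientable, and either $\ell_- = \ell_+ = n-1$ or $\ell_- + \ell_+ = n-1$.
\end{prop}

\begin{proof}
Use rational coefficients. Put $k_\pm = \ell_\pm$ if $DB_\pm \to B_\pm$ is orientable, and $k_\pm = 2\ell_\pm + 1$ if it is not. By the Thom isomorphism or Lemma \ref{L:twisted}, $H^*(DB_\pm, L)$ is free over $H^*(DB_\pm)$ on one generator of degree $k_\pm + 1$.

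The map $H^j(DB_\pm, L) \to H^j(DB_\pm)$ vanishes for $j = 0$ and $j = n$, and by excision it factors through $H^j(M)$. So it is zero for all $j$, and there are short exact sequences
$$
0 \to H^*(DB_\pm) \to H^*(L) \to H^{*+1}(DB_\pm, L) \to 0 .
$$
Thus $R_\pm = H^*(DB_\pm)$ are subalgebras of $R = H^*(L)$, and $R$ is free over each of them:
\begin{equation}
\label{E:free}
R = R_\pm \oplus R_\pm x_\pm, \qquad \deg x_\pm = k_\pm .
\end{equation}
Also $R^{n-1} \cong \Q$ and $R_\pm^{n-1} = 0$, while the Mayer--Vietoris sequence gives
\begin{equation}
\label{E:MV}
R^j = R_-^j \oplus R_+^j \quad \text{for } 0 < j < n-1 .
\end{equation}
The Poincar\'e polynomials $P_\pm(t)$ of $R_\pm$ therefore satisfy
$$
(1 + t^{k_-})P_- = (1 + t^{k_+})P_+ = P_- + P_+ - 1 + t^{n-1},
$$
and solving these equations gives
\begin{equation}
\label{E:poincare}
(1 - t^{k_- + k_+})\, P_\pm = (1 + t^{k_\mp})(1 - t^{n-1}).
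\end{equation}

Let $\mu = k_\pm$ if $k_- = k_+$, and $\mu = k_- + k_+$ otherwise. At $t = e^{2\pi i/\mu}$, the left side of \eqref{E:poincare} vanishes and $1 + t^{k_\mp}$ does not. Hence $n - 1 = h\mu$ for some integer $h$, and both $h$ and $\mu$ are odd. Moreover,
$$
P_\pm =
\begin{cases}
1 + t^\mu + \dots + t^{(h-1)\mu}, & \text{if } k_- = k_+, \\
(1 + t^{k_\mp})(1 + t^\mu + \dots + t^{(h-1)\mu}), & \text{if } k_- \neq k_+ .
\end{cases}
$$
Let $A \subseteq R$ and $A_\pm \subseteq R_\pm$ be the subalgebras spanned by the classes of degree divisible by $\mu$. Then $\dim A_\pm = h$ and $\dim A = 2h$.

Suppose that $h > 1$, so that \eqref{E:MV} applies in degree $\mu$. We claim that some $\omega \in R^\mu$ satisfies
\begin{equation}
\label{E:omega}
A = A_- + A_-\omega = A_+ + A_+\omega .
\end{equation}
If $k_- = k_+$, then $A = R$. By \eqref{E:MV} we may choose $x_\pm \in R_\mp$, and then $\omega = x_- + x_+$ works. If $k_- \neq k_+$, take $\omega = x_- x_+$. In this case $R_\pm = A_\pm \oplus A'_\pm$, where $A'_\pm$ lies in degrees congruent to $k_\mp$ mod $\mu$. By \eqref{E:free},
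$$
R = A_\pm \oplus A'_\pm \oplus A_\pm x_\pm \oplus A'_\pm x_\pm ,
$$
and the four summands lie in degrees $0$, $k_\mp$, $k_\pm$, $0$ mod $\mu$, respectively. Comparing the two choices of sign gives $A'_\pm = A_\mp x_\mp$, and hence $A = A_\pm \oplus A_\mp \omega$. Since $\mu$ is odd, $\omega^2 = 0$, so multiplying by $\omega$ gives $A\omega = A_-\omega = A_+\omega$. This proves \eqref{E:omega}.

Because $\dim A = 2\dim A_\pm$, the pair $\{1, \omega\}$ is a basis of $A$ over each of $A_\pm$. Use \eqref{E:MV} to write $\omega = z + z'$ with $z \in A_+$ and $z' \in A_-$, both of degree $\mu$. We compute $\dim zA$ in two ways. The pair $\{1, z\}$ is a basis of $A$ over $A_-$, and $z^2 = 0$, so $zA = zA_-$ has dimension $h$. On the other hand, $zA = zA_+ \oplus zA_+\omega$ has dimension $2 \dim zA_+$. This is impossible, as $h$ is odd.

Therefore $h = 1$, which means that $k_- = k_+ = n-1$ or $k_- + k_+ = n-1$. If one of the bundles, say $DB_+$, were non-orientable, then $k_+$ would be odd and $k_- \in \{1, 3\}$, by Lemma \ref{L:twisted}. Neither alternative could then hold, since $n-1$ is odd and at least $5$. So both bundles are orientable and $k_\pm = \ell_\pm$.
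\end{proof}

The second step excludes torsion. It needs no assumption on the rational homology of $M$.

\begin{prop}
\label{P:torsion}
If $n$ is even, both disk bundles are orientable and $\ell_- + \ell_+ = n-1$, then $M$ is an integral homology sphere.
\end{prop}

\begin{proof}
Suppose not. By the universal coefficient theorem and Poincar\'e duality, there is a prime $p$ such that $H^{j_0}(M;\Z_p) \neq 0$ for some $1 \leq j_0 \leq n/2$. Use coefficients in $\Z_p$. Note that $\dim B_\pm = \ell_\mp$, and choose the labels so that $\ell_+ \geq n/2$.

By \eqref{E:pair}, the map $\rho_\pm$ is injective on $H^j(M)$ for $j \leq \ell_\mp$. Likewise, $\iota_\pm$ is injective on $H^j(B_\pm)$ for $j \geq 1$, because $H^{j+\ell_\pm}(B_\mp) = 0$. By \eqref{E:cup}, multiplication by $u_\pm$ is thus injective on $H^j(M)$ whenever
$$
1 \leq j \leq \ell_\mp = n - \deg u_\pm .
$$
In particular, each of $u_\pm$ is periodic as soon as it is non-zero.

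Taking $j = j_0 \leq \ell_+$ shows that $u_- \neq 0$. Then $H^{\ell_+}(M) \neq 0$, by Poincar\'e duality. In the exact sequence
$$
0 \to H^{\ell_+}(M) \xrightarrow{\rho_-} H^{\ell_+}(B_-) \to H^0(B_+) \xrightarrow{\iota_+} H^{\ell_+ + 1}(M),
$$
the space $H^{\ell_+}(B_-)$ has dimension at most one. So $\rho_-$ is onto, $\iota_+$ is injective, and $u_+ = \iota_+(1) \neq 0$. Hence $u_-$ and $u_+$ are both periodic. Their degrees add up to $n+1$, contradicting Lemma \ref{L:periodic}.
\end{proof}

To finish, we use two known results on recognizing spheres.
\begin{enumerate}
\item \label{i:smale}
A closed, smooth, simply connected integral homology sphere of dimension $n \geq 6$ is a union of two $n$-disks glued by a diffeomorphism of their boundaries, and so is homeomorphic to $\sph^n$. If $n = 6$, it is diffeomorphic to $\sph^6$. See \cite{Sm2}, \cite{KM} and \cite[\S 9]{Mi}.

\item \label{i:four}
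A closed, simply connected $4$-manifold which is a union of two disk bundles of rank at least two is diffeomorphic to $\sph^4$, $\CP^2$, $\sph^2 \times \sph^2$ or $\CP^2 \# \pm \CP^2$ \cite[Theorem 1.1]{GR}. Linearity is no restriction here: smooth disk bundles of rank two or three are linear \cite{Sm1, Ha}, and rank four occurs only over a point.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{T:main}]
The standard sphere is a union of two disks. By \eqref{i:smale}, so is every smooth manifold homeomorphic to $\sph^n$ with $n \geq 6$. This proves the ``if'' statements.

Conversely, let $M$ be a double disk bundle, decomposed as in Lemma \ref{L:connected}. If $n = 2$, the classification of surfaces applies. If $n = 4$, then $M$ is diffeomorphic to $\sph^4$, the only rational homology sphere listed in \eqref{i:four}. If $n \geq 6$, apply Proposition \ref{P:ranks}. Either $B_\pm$ are points and $M$ is a union of two disks, or Proposition \ref{P:torsion} applies. In both cases $M$ is an integral homology sphere, and \eqref{i:smale} completes the proof.
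\end{proof}

\begin{rem}
In \cite{DK}, the bases $B_\pm$ are shown to be homotopy spheres before anything is proved about the torsion of $M$. The proof of \cite[Proposition 3.2]{DK} uses that $x \smile y \neq 0$, where $x$ is a non-zero torsion class and $y$ is a non-zero class in $H^{\ell_+}(L;\Z) \cong \Z$ pulled back from $B_-$. The Leray--Hirsch theorem gives this when $y$ is a generator, but that does not appear to be known at that stage. The proof above does not rely on this step, and it recovers the conclusion. Indeed, in the setting of Proposition \ref{P:torsion}, the sequence \eqref{E:pair} with integer coefficients now gives $H^j(B_\pm;\Z) = 0$ for $0 < j < \ell_\mp = \dim B_\pm$. Moreover, $B_\pm$ is a circle if $\ell_\mp = 1$, and is simply connected by van Kampen's theorem if $\ell_\mp \geq 2$.
\end{rem}

\end{document}
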